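\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newcommand{\lb}{\underline b}
\newcommand{\ub}{\overline b}
\newcommand{\REV}{\mathrm{REV}}
\newcommand{\OPT}{\mathrm{OPT}}

\begin{document}
\title{\Large Does More Competition Raise Revenue in First-price Auctions?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A seller expects to earn more when a new buyer enters her auction or an existing buyer becomes stronger. For the first-price auction with independent private values, this has to our knowledge been proved only for markets with one or two kinds of buyers. We prove it for any number of buyers with arbitrary bounded value distributions.

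Our tool is a fake distribution, similar to the one Tang and Zeng introduced to model buyers who mislead the seller. We use it to compare equilibria that have no closed form.

We obtain three results. (1) If the value distributions increase in the reverse hazard rate order, the price increases stochastically. In particular, entry never lowers revenue and never helps an incumbent. (2) No weaker order guarantees a stochastically higher price. (3) If the buyers are regular and each has a duplicate, the first-price auction without a reserve is a $2.46$-approximation to the optimal auction, improving the bound $4.75$ of Hartline, Hoy and Taggart. It also earns at least $2/e$ of the optimal revenue from the buyers before duplication, and no constant above $3/4$ is possible.
\end{abstract}
\newpage

\section{Introduction}

In the second-price auction and in Myerson's auction \cite{Mye81}, it is immediate that an additional buyer cannot hurt the seller. In the first-price auction it is not. Every buyer revises his bids, and with asymmetric buyers the equilibrium has no closed form. In the closely related all-pay auction the statement is false: excluding a buyer can raise revenue \cite{BKV93}. Lebrun \cite{Leb98} proved that strengthening a buyer raises first-price revenue when there are two buyers, or two groups of identical buyers. As far as we know, the question has remained open for general asymmetric markets, even in the special case of entry.

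\subsection{The model}

One item is sold by a first-price auction with a reserve to buyers with independent private values. We compare a market with a stronger one. A buyer becomes \emph{stronger} if his value is replaced by the maximum of that value and an independent draw from some distribution. This is the reverse hazard rate order. Entry is the special case of a buyer whose value used to be zero.

Merely raising a buyer's values can have the opposite effect.

\begin{example}\label{ex:fosd}
There is no reserve. Buyer 1 has value $1$ and wins ties. Buyer 2 has value $\alpha$ with probability $p$ and value $0$ otherwise, where $0<p<\alpha\le 1$. The bid distributions
\[
G_1(b)=\frac{\alpha-p}{\alpha-b},\qquad G_2(b)=\frac{1-p}{1-b},\qquad 0\le b\le p,
\]
form an equilibrium: every bid in $(0,p]$ gives buyer 1 the payoff $1-p$, and gives the high type of buyer 2 the payoff $\alpha-p$. As $\alpha$ grows from $p$ to $1$, buyer 1 retreats, and the revenue $\int_0^p(1-G_1G_2)\,db$ falls from $p$ to $p^2$.
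\end{example}

Our approach resembles a model of Tang and Zeng \cite{TZ16}. They let a buyer act as if his values were drawn from a \emph{fake distribution}, matched with the true one quantile by quantile. They show that Myerson's auction then becomes the first-price auction, viewed as a game whose actions are distributions. The bids are the virtual values of the fake distribution, and the fake values are running averages of the bids.

Similar objects appear in our proofs, in two ways. First, we let each buyer of the stronger market keep his new strategy but draw his values from his former distribution. The resulting fake bids can be compared with his old bids, because both come from the same values. Second, we describe the price in a market with duplicates as the running average of a single fake value curve.

\subsection{Our contributions}

All statements concern bounded values and hold for every equilibrium in which nobody bids above his value. Distributions may have atoms, gaps and different supports. Our main theorem answers the question above.

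\medskip\noindent{\bf Theorem 1.1.} If some buyers become stronger, the price increases in the sense of first-order stochastic dominance. Every buyer whose distribution is unchanged is weakly worse off.

\medskip
Entry follows as a special case.

\medskip\noindent{\bf Theorem 1.2.} Adding a buyer to any market weakly raises the revenue and weakly lowers the interim payoff of every incumbent.

\medskip
We then show that the notion of strength is exactly the right one.

\medskip\noindent{\bf Theorem 1.3.} If a buyer's distribution changes in any other way, there are two opponents and a reserve for which the price does not increase stochastically.

\medskip
Finally, we ask how much competition helps. Hartline, Hoy and Taggart \cite{HHT14} showed that if the buyers are regular and each has a duplicate, the first-price auction without a reserve earns at least $\frac{e-1}{3e}\approx0.21$ of the optimal revenue.

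\medskip\noindent{\bf Theorem 1.4.} In such a market the first-price auction earns at least $2\ln\frac{2e}{2e-1}>0.406$ of the optimal revenue. If the market arises by duplicating each buyer of a regular market once, it earns at least $2/e>0.735$ of the optimal revenue of the original market.

\medskip
Theorems 1.1--1.3 settle the qualitative question. We do not determine the exact constants in Theorem 1.4. They are at most $7/15\approx0.467$ and $3/4$, respectively.

\subsection{Related work}

The closest work is that of Lebrun \cite{Leb98}, who uses the same order for two kinds of buyers with smooth distributions. He also observes that first-order dominance is not enough for his conclusions, and in \cite{Leb02} he refutes a related conjecture. Arozamena and Cantillon \cite{AC04} study one buyer who improves against identical rivals. Maskin and Riley \cite{MR00a} and Kirkegaard \cite{Kir09} compare different buyers within one auction.

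Several of our ingredients are known. The monotone map from bids to values in Section 3 appears in Jin and Lu \cite{JL23}. The description of the lowest price in Section 4 goes back to Maskin and Riley \cite{MR03} and Lebrun \cite{Leb06}. We prove both in the generality we need. Lemma \ref{lem:slide} adapts two ideas from the uniqueness literature \cite{Leb99,MR03,Leb06}: ordering solutions by their winning probabilities, and sliding one solution along the bid axis.

Theorem 1.4 belongs to the line of work begun by Bulow and Klemperer \cite{BK96}. Hartline and Roughgarden \cite{HR09} introduced duplicates for the second-price auction, and our upper bounds use their example. Fu, Liaw and Randhawa \cite{FLR19} continue that study. For the first-price auction we know of no improvement on \cite{HHT14}, whose authors describe their revenue bounds as loose \cite{HHT23}. Our Lemma \ref{lem:regular} uses the triangular revenue curves of Alaei et al.\ \cite{AHNPY15}.

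\section{Markets and equilibria}

A \emph{market} consists of $n\ge2$ risk-neutral buyers and a reserve $r\ge0$. The values $v_i\ge0$ are independent and bounded, with distribution functions $F_i$. Let $\ell_i$ be the lowest point of the support of $F_i$. Each buyer abstains or bids at least $r$. The highest bidder wins and pays his bid. Ties are broken by an arbitrary rule, which may be random, may depend on the values, and may differ between markets.

\begin{definition}(Equilibrium).
An equilibrium is a profile of possibly mixed strategies in which every buyer almost surely plays a best response. As usual, we require a buyer with value $v\ge r$ to bid in $[r,v]$, and a buyer with value $v<r$ to abstain.
\end{definition}

For existence under suitable tie-breaking see \cite{Leb96,MR00b}. Our theorems apply to all equilibria and do not rely on an existence result.

For $b\ge r$, let $G_i(b)$ be the probability that buyer $i$ does not bid above $b$. Thus $G_i\ge F_i$. We write $G_{-i}=\prod_{j\ne i}G_j$ and $F_{-i}=\prod_{j\ne i}F_j$.

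\begin{definition}(Price distribution).
The price distribution is $P=\prod_iG_i$. The lowest and highest prices are
\[
\lb=\inf\{b\ge r:P(b)>0\},\qquad \ub=\inf\{b\ge r:P(b)=1\}.
\]
The revenue is
\begin{equation}\label{eq:rev}
\REV=r\Big(1-\prod_iF_i(r-)\Big)+\int_r^\infty(1-P(b))\,db .
\end{equation}
\end{definition}

\begin{definition}(Stronger distribution).
We write $F^+\succeq F$ if
\[
F^+(s)F(t)\le F(s)F^+(t)\qquad\text{for all }s<t .
\]
A market is stronger than another if it has the same reserve and $F_i^+\succeq F_i$ for every $i$.
\end{definition}

Equivalently, $F^+=F\cdot E$ for a nondecreasing function $E$ with values in $[0,1]$. In particular $F^+\le F$. Every distribution is stronger than the point mass at $0$. All objects of the stronger market carry the superscript $+$.

\section{Technical preliminaries}

We fix an equilibrium and collect three facts about it. The proofs for this and the later sections are in the appendix.

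\begin{lemma}\label{lem:convex}
On $(\lb,\infty)$ every $G_i$ is positive and continuous, and the functions $1/P$ and $1/G_{-i}$ are convex.
\end{lemma}

Hence $\ln G_i$ is locally Lipschitz on $(\lb,\infty)$ and has a right derivative $h_i$ at every point. Define
\[
\theta_i(b)=\sum_{j\ne i}h_j(b),\qquad z_i(b)=b+\frac1{\theta_i(b)},
\]
with $z_i=\infty$ when $\theta_i=0$. The payoff $(v-b)G_{-i}(b)$ has right derivative
\begin{equation}\label{eq:foc}
G_{-i}(b)\big((v-b)\theta_i(b)-1\big).
\end{equation}
This is positive if $v>z_i(b)$, negative if $v<z_i(b)$, and zero otherwise. The next lemma says that $z_i(b)$ has the same quantile among values as $b$ has among bids.

\begin{lemma}\label{lem:quantile}
Each $\theta_i$ is positive on $(\lb,\ub)$. In particular, at every $b\in(\lb,\ub)$ at least two buyers have $h_j(b)>0$. Each $z_i$ is nondecreasing and right-continuous on $(\lb,\infty)$, and there
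\begin{equation}\label{eq:bracket}
F_i(z_i(b)-)\le G_i(b)\le F_i(z_i(b)).
\end{equation}
\end{lemma}

At the lowest price, at most one buyer behaves exceptionally.

\begin{lemma}\label{lem:bottom}
All buyers $j$, with at most one exception, satisfy both of the following:
\begin{itemize}
\item $G_j(\lb)=F_j(\lb)$;
\item $F_j(\lb)>0$ or $z_j(\lb+)=\lb$.
\end{itemize}
If $\ell_i>\lb$, then buyer $i$ is the exception, so $G_{-i}(\lb)=F_{-i}(\lb)$.
\end{lemma}

\section{Warm-up: The lowest price}

We begin with the one feature of the equilibrium that can be read off the value distributions. A buyer who is sure to have a high value chooses the lowest price as if his opponents bid their values.

\begin{lemma}\label{lem:floor}
\begin{enumerate}
\item[(a)] If $\lb<c\le\ell\le\ell_i$, then $(\ell-\lb)F_{-i}(\lb)>(\ell-c)F_{-i}(c)$.
\item[(b)] If $\lb>r$, then some buyer $i$ has $\ell_i\ge\lb$ and
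\[
(\ell_i-\lb)F_{-i}(\lb)\ge(\ell_i-a)F_{-i}(a)\qquad\text{for all }a\in[r,\lb).
\]
\end{enumerate}
\end{lemma}

Stronger opponents make a high bid relatively more attractive in this problem. This gives a first case of monotonicity.

\begin{theorem}\label{thm:floor}
For any equilibrium of a market and any equilibrium of a stronger market, $\lb\le\lb^+$.
\end{theorem}

\section{Stronger buyers and entry}

Fix an equilibrium of a market and an equilibrium of a stronger market. By Theorem \ref{thm:floor}, the objects of Section 3 are defined for both on $(\lb^+,\infty)$.

A given quantile corresponds to different values in the two markets, so $G_i^+$ and $G_i$ are hard to compare. We therefore replace $G_i^+$ by a \emph{fake bid distribution} $\hat G_i$. Apart from some care at atoms, it is the distribution of the bids that the new strategy would place on values drawn from $F_i$.

\begin{lemma}(Fake bid distributions).\label{lem:fake}
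There are functions $\hat G_i:(\lb^+,\infty)\to(0,1]$ with the following properties.
\begin{enumerate}
\item[(a)] Both $\hat G_i$ and $G_i^+/\hat G_i$ are nondecreasing. If $F_i^+=F_i$, then $\hat G_i=G_i^+$.
\item[(b)] $F_i(z_i^+(b)-)\le\hat G_i(b)\le F_i(z_i^+(b))$.
\item[(c)] All buyers $j$, with at most one exception, satisfy $\lim_{b\downarrow\lb^+}\hat G_j(b)\le F_j(\lb^+)$.
\end{enumerate}
\end{lemma}

By (a), $\ln\hat G_i$ is locally Lipschitz and
\begin{equation}\label{eq:rate}
0\le(\ln\hat G_i)'\le h_i^+\qquad\text{wherever the derivative exists.}
\end{equation}
Property (b) and \eqref{eq:bracket} refer to the same distribution $F_i$, so comparing quantiles compares values. Let $Q_i$ be the countable set of levels at which $F_i$ is constant on some interval.

\begin{lemma}\label{lem:compare}
Let $x,y>\lb^+$. If $\hat G_i(y)>G_i(x)$, then $z_i^+(y)\ge z_i(x)$. If $\hat G_i(y)<G_i(x)$, then $z_i^+(y)\le z_i(x)$. If $\hat G_i(y)=G_i(x)\notin Q_i$, then $z_i^+(y)=z_i(x)$.
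\end{lemma}

The next lemma says that the fake bids cannot be easier to beat than the old bids for all buyers at once. Such an advantage would persist at all lower bids, and it is impossible at the lowest price.

\begin{lemma}\label{lem:slide}
There is no $b>\lb^+$ such that $\prod_{j\ne i}\hat G_j(b)>G_{-i}(b)$ for every $i$.
\end{lemma}

We can now state the central result.

\begin{theorem}{\bf (Main Theorem)}\label{thm:main}
Take any equilibrium of a market and any equilibrium of a stronger market. Then $P^+(b)\le P(b)$ for all $b\ge r$, and $\REV^+\ge\REV$. If $F_i^+=F_i$, then $G_{-i}^+\le G_{-i}$ on $(\lb^+,\infty)$, and almost every type of buyer $i$ has a weakly lower payoff in the stronger market.
\end{theorem}

The proof does not compare the buyers one at a time. It follows the largest of the $n+1$ ratios
\[
\frac{P^+}{P},\qquad \frac{P^+/\hat G_1}{G_{-1}},\quad\dots,\quad\frac{P^+/\hat G_n}{G_{-n}} .
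\]
All of them equal $1$ at high bids. If the largest ever exceeds $1$, it must therefore fall somewhere. We show that it can fall only in the situation excluded by Lemma \ref{lem:slide}.

\begin{corollary}(Entry).\label{cor:entry}
Adding a buyer with any bounded distribution weakly raises the revenue and weakly lowers the payoff of almost every type of every incumbent.
\end{corollary}

\begin{proof}
Add to the original market a buyer who has value $0$ and loses all ties. This changes neither the equilibrium nor the revenue. The market with the entrant is stronger than the resulting one.
\end{proof}

Since these results hold for every reserve, revenue also increases if the seller optimizes the reserve in each market.

\section{The order cannot be weakened}

Example \ref{ex:fosd} shows that first-order dominance does not suffice, even for expected revenue. For the price distribution we have a full converse.

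\begin{theorem}\label{thm:converse}
Suppose that $F^+\succeq F$ fails. Then there are a reserve and two opponents such that the following holds. For any equilibrium in which buyer 1 has distribution $F$, and any equilibrium in which he has distribution $F^+$, some $b\ge r$ satisfies $P^+(b)>P(b)$.
\end{theorem}

One opponent has a deterministic value and the other has two possible values. They are chosen so that the lowest price falls.

\section{Markets with duplicates}

In this section $r=0$. A market \emph{has duplicates} if every distribution that occurs in it occurs at least twice. Let $M=\prod_iF_i$ be the distribution of the highest value.

\begin{lemma}\label{lem:two}
Every equilibrium of a market with duplicates satisfies
\[
\REV\ge\int_0^\infty\big(1-\sqrt{M(t)}\big)^2\,dt .
\]
\end{lemma}

To see why, let $\beta(q)$ be the price at which $\sqrt P$ reaches $q$, and consider the fake value curve $\beta(q)+q\beta'(q)$. This is the transformation of \cite{TZ16}, with quantiles counted from below, and $\beta$ is the running average of this curve. Two identical buyers with these fake values would produce the price distribution $P$. Theorem \ref{thm:main} implies that duplicates bid alike, and this forces the fake values to dominate the distribution $\sqrt M$.

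It remains to compare the integral with the optimal revenue. Let $v_i(q)=\sup\{v:\Pr[v_i\ge v]\ge q\}$, and let $R_i(q)=qv_i(q)$ be the revenue curve, with $R_i(0)=0$. Buyer $i$ is \emph{regular} if $R_i$ is concave. His virtual value is $\phi_i=R_i'(q_i)$, where the $q_i$ are independent and uniform on $[0,1]$. The optimal revenue from regular buyers is $\OPT=\mathbf E[\max(0,\max_i\phi_i)]$ \cite{Mye81,BR89}.

\begin{lemma}\label{lem:regular}
For a regular buyer and $t>0$,
\[
F_i(t)\le\Pr[\phi_i\le t]\cdot\frac{t}{t+\mathbf E[(\phi_i-t)^+]} .
\]
\end{lemma}

\begin{theorem}\label{thm:dup}
Let all buyers be regular.
\begin{enumerate}
\item[(a)] Duplicate each buyer of a market once. Every equilibrium of the resulting market earns at least $2/e$ times the optimal revenue of the original market.
\item[(b)] Every equilibrium of a market with duplicates earns at least $2\ln\frac{2e}{2e-1}$ times the optimal revenue of that market.
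\end{enumerate}
\end{theorem}

\begin{example}
Two buyers have value $\alpha$. Two more have $\Pr[v\ge t]=1/(1+t)$ for $t\in[0,L]$, with an atom at the top value $L$. All four are regular. In one equilibrium, values up to $\alpha$ are bid truthfully, and higher values follow the symmetric two-buyer equilibrium with reserve $\alpha$. By revenue equivalence, the revenue is $\alpha+\int_\alpha^L(1+t)^{-2}dt$, which tends to $\alpha+\frac1{1+\alpha}$ as $L\to\infty$.

Offering the price $L$ to the second kind of buyer and then $\alpha$ to the first earns, in the limit, $\alpha+1$ from one buyer of each kind and $\alpha+2$ from all four. Taking $\alpha=1$ bounds the constant in (a) by $3/4$. Taking $\alpha=1/2$ bounds the constant in (b) by $7/15$.
\end{example}

\clearpage
\appendix
\section*{APPENDIX}

\section{Missing proofs from section 3}

We use two observations throughout. By bidding just above $t\ge r$, a buyer $i$ with value $v>t$ can come arbitrarily close to the payoff $(v-t)G_{-i}(t)$. Also, in equilibrium the item is almost surely not sold below $\lb$.

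\begin{proof}[Proof of Lemma \ref{lem:convex}]
Positivity follows from the definition of $\lb$.

\emph{Continuity.} Suppose that buyer $i$ bids $b>\lb$ with positive probability, and fix $s\in(\lb,b)$. If a bid $t\in[\frac{s+b}2,b]$ is optimal for some buyer with value $v\ge t$, then comparing it with bids just above $s$ gives
\[
v-t\ge(v-s)P(s)\ge\tfrac12(b-s)P(s)>0 .
\]
So a buyer who bids $b$ must win all ties there, since otherwise he would raise his bid slightly. Hence no other buyer has an atom at $b$.

For $j\ne i$, the function $G_{-j}$ jumps at $b$. By the uniform lower bound on $v-t$, there is $\epsilon>0$ such that every bid in $(b-\epsilon,b)$ is worse for $j$ than some bid just above $b$. So no opponent of $i$ bids in $(b-\epsilon,b]$, and $i$ gains by lowering his bid. This is a contradiction.

\emph{Supporting lines.} Let $b>\lb$ lie in the support of $G_i$. Take pairs of a value and an optimal bid converging to some $(v,b)$ with $v\ge b$. By continuity, $(v-b)G_{-i}(b)\ge(v-t)G_{-i}(t)$ for all $t>\lb$. Taking $t<b$ shows that $v>b$. With $\eta_i=1/(v-b)>0$ we obtain
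\begin{equation}\label{eq:support}
\frac{G_{-i}(b)}{G_{-i}(t)}\ge1-\eta_i(t-b)\qquad\text{for all }t>\lb .
\end{equation}
In particular, $G_{-i}$ is not constant near $b$.

\emph{Convexity.} If a continuous function is not convex, then there are a point $b$ and a strictly concave quadratic that agrees with the function at $b$ and lies above it near $b$. The function has no local supporting line at such a point.

Suppose that $b$ is such a point for $1/P$. Let $A$ be the set of buyers whose bid support contains $b$, and let $k=|A|$. If $k=0$, then $1/P$ is constant near $b$, which is impossible. The case $k=1$ is excluded by \eqref{eq:support}. So $k\ge2$, and near $b$ the product $\prod_{j\in A}G_{-j}$ is a constant multiple of $P^{k-1}$. By \eqref{eq:support},
\begin{equation}\label{eq:squeeze}
\frac{P(b)}{P(t)}\ge\prod_{j\in A}\big(1-\eta_j(t-b)\big)^{1/(k-1)}\qquad\text{for $t$ near $b$.}
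\end{equation}
Thus $1/P$ lies between two smooth functions that agree at $b$. It follows that $\ln P$ is differentiable at $b$, with derivative $\eta=\sum_{j\in A}\eta_j/(k-1)$.

The differences between the logarithms of the two sides of \eqref{eq:support}, for $j\in A$, are nonnegative and sum to $o(|t-b|)$. Hence $(\ln G_{-j})'(b)=\eta_j$, and so $\eta-\eta_j=(\ln G_j)'(b)\ge0$. Concavity of the logarithm now gives $\ln(1-\eta_ju)\ge\frac{\eta_j}\eta\ln(1-\eta u)$ for small $|u|$. So the right side of \eqref{eq:squeeze} is at least $1-\eta(t-b)$. This is a local supporting line for $1/P$, a contradiction. Hence $1/P$ is convex.

Finally, $1/G_{-i}$ has a local supporting line at every point. On the support of $G_i$ this is \eqref{eq:support}. Off the support, $1/G_{-i}=G_i/P$ is locally a positive multiple of $1/P$. Hence $1/G_{-i}$ is convex.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:quantile}]
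Suppose that $\theta_i(b)=0$ with $\lb<b<\ub$. The convex nonincreasing function $1/G_{-i}$ is then constant on $[b,\infty)$. So only buyer $i$ bids above $b$, and $\ub$ lies in the support of $G_i$. This contradicts \eqref{eq:support} at $\ub$. Since every $\theta_i(b)$ is positive, at least two of the $h_j(b)$ are positive.

The number $z_i(b)$ is the zero of the right tangent at $b$ to the positive, convex, nonincreasing function $1/G_{-i}$. It is therefore nondecreasing and right-continuous in $b$.

If $v<z_i(b)$, then by \eqref{eq:foc} the payoff is strictly decreasing on $[b,\infty)$, so the buyer does not bid above $b$. This gives the first inequality in \eqref{eq:bracket}.

If $v>z_i(b)$, the payoff is strictly increasing on $(\lb,b+\epsilon)$ for some $\epsilon>0$. Equilibrium bids of at most $\lb$ yield at most $(v-\lb)G_{-i}(\lb)$, which is the limit of this payoff at $\lb$. So the buyer bids above $b$. This gives the second inequality.
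\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:bottom}]
An exceptional buyer $j$ is of one of two kinds:
\begin{enumerate}
\item[(i)] $G_j(\lb)>F_j(\lb)$;
\item[(ii)] $G_j(\lb)=0$ and $z_j(\lb+)>\lb$.
\end{enumerate}

In case (i), with positive probability $j$ has a value above $\lb$ and bids at most $\lb$. He can secure a positive payoff, so he must then win with positive probability. Hence $P(\lb)>0$, and nobody is of kind (ii). He must in fact win whenever nobody bids above $\lb$, since otherwise he would raise his bid slightly. Two buyers cannot both do so. Hence $j$ is the only exception.

In case (ii), $\theta_j$ is bounded near $\lb$, so $G_{-j}(\lb)>0$ and no other buyer is of kind (ii). Since $P(\lb)=0$, nobody is of kind (i).

Finally, \eqref{eq:bracket} and $G_i>0$ give $z_i\ge\ell_i$ on $(\lb,\infty)$. So a buyer with $\ell_i>\lb$ violates the second condition of the lemma.
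\end{proof}

\section{Missing proofs from section 4}

\begin{proof}[Proof of Lemma \ref{lem:floor}]
Since $z_i\ge\ell_i$, formula \eqref{eq:foc} and right-continuity show that
\begin{equation}\label{eq:mono}
(\ell-t)G_{-i}(t)\text{ is nonincreasing on }[\lb,\infty)\text{ for every }\ell\le\ell_i .
\end{equation}

(a) All $\theta_j$ are bounded near $c$. So there is $t\in(\lb,c)$ with $z_j(t)>c$ for all $j$, and \eqref{eq:bracket} gives $G_{-i}(t)\ge F_{-i}(c)$. By Lemma \ref{lem:bottom} and \eqref{eq:mono},
\[
(\ell-\lb)F_{-i}(\lb)=(\ell-\lb)G_{-i}(\lb)\ge(\ell-t)G_{-i}(t)>(\ell-c)F_{-i}(c).
\]

(b) Since $P=0$ on $[r,\lb)$, some $G_i$ vanishes on this interval. This buyer always bids at least $\lb$, so $\ell_i\ge\lb$. By \eqref{eq:mono}, his payoff with value $v$ is at most
\[
(\ell_i-\lb)G_{-i}(\lb)+(v-\ell_i)=(\ell_i-\lb)F_{-i}(\lb)+(v-\ell_i).
\]
The equality is trivial if $\ell_i=\lb$, and follows from Lemma \ref{lem:bottom} otherwise. Bidding just above $a$ shows that his payoff is at least $(\ell_i-a)F_{-i}(a)$. Values arbitrarily close to $\ell_i$ occur with positive probability, which proves the claim.
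\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:floor}]
Suppose that $\lb^+<\lb$. Then $\lb>r$, and we take $i$ from Lemma \ref{lem:floor}(b) for the weaker market. Since $\ell_i^+\ge\ell_i\ge\lb$, part (a) for the stronger market gives
\[
(\ell_i-\lb^+)F^+_{-i}(\lb^+)>(\ell_i-\lb)F^+_{-i}(\lb).
\]
In particular $F^+_{-i}(\lb^+)>0$, so $F_{-i}$ and $F_{-i}^+$ are positive at both points. The definition of $\succeq$ gives
\[
\frac{F_{-i}(\lb^+)}{F_{-i}(\lb)}\ge\frac{F^+_{-i}(\lb^+)}{F^+_{-i}(\lb)} .
\]
So the strict inequality above also holds with $F_{-i}$ in place of $F^+_{-i}$. This contradicts part (b) with $a=\lb^+$.
\end{proof}

\section{Missing proofs from section 5}

\begin{proof}[Proof of Lemma \ref{lem:fake}]
Write $F_i^+=F_iE_i$ with $E_i$ nondecreasing, taking $E_i\equiv1$ if $F_i^+=F_i$. For $\lambda\in[0,1]$ put
\[
f(v,\lambda)=(1-\lambda)F_i(v-)+\lambda F_i(v),\qquad
g(v,\lambda)=(1-\lambda)E_i(v-)+\lambda E_i(v).
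\]
Both are nondecreasing in the lexicographic order on pairs $(v,\lambda)$, and both equal $1$ at $v=\infty$. As $\lambda$ goes from $0$ to $1$, the product $fg$ moves continuously from $F_i^+(v-)$ to $F_i^+(v)$. By \eqref{eq:bracket}, for each $b>\lb^+$ we can choose $\lambda$ so that $fg=G_i^+(b)$ at $(z_i^+(b),\lambda)$. Let $\hat G_i(b)$ be the value of $f$ at this pair. Then $G_i^+(b)/\hat G_i(b)$ is the value of $g$, and (b) holds.

For (a), let $b<b'$. If $G_i^+(b)<G_i^+(b')$, the pair chosen for $b$ precedes the pair chosen for $b'$, so both factors weakly increase. If $G_i^+(b)=G_i^+(b')$, then the two pairs are comparable and have the same positive product, so both factors agree.

For (c), let $j$ be a buyer who is not exceptional in Lemma \ref{lem:bottom} for the stronger market, and write $a=\lb^+$. If $z_j^+(a+)=a$, the claim follows from (b) and the right-continuity of $F_j$. Otherwise $G_j^+(a)=F_j^+(a)>0$. Since $z_j^+(b)>a$, the factor $g$ is at least $E_j(a)>0$. Hence $\hat G_j(b)\le G_j^+(b)/E_j(a)$, which tends to $F_j(a)$ as $b\downarrow a$.
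\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:compare}]
If $z_i^+(y)<z_i(x)$, then
\[
\hat G_i(y)\le F_i(z_i^+(y))\le F_i(z_i(x)-)\le G_i(x).
\]
If the two ends are equal, then $F_i$ is constant on $[z_i^+(y),z_i(x))$, so their common value lies in $Q_i$. The case $z_i^+(y)>z_i(x)$ is symmetric.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:slide}]
Suppose that such a $b$ exists. For $d\in(0,b-\lb^+)$ and $t\in(\lb^++d,b]$, define
\[
D_i(t)=\sum_{j\ne i}\big(\ln\hat G_j(t-d)-\ln G_j(t)\big),\qquad m(t)=\min_iD_i(t).
\]
By continuity we can fix $d>0$ so small that $m(b)>0$. The function $m$ is locally Lipschitz.

Consider a point $t$ where $m(t)>0$ and all the functions involved are differentiable. Let $i$ attain the minimum, so that $m'(t)=D_i'(t)$. Then
\[
\ln\hat G_i(t-d)-\ln G_i(t)=\frac1{n-1}\sum_kD_k(t)-D_i(t)\ge\frac{m(t)}{n-1}>0 .
\]
Lemma \ref{lem:compare} gives $z_i^+(t-d)\ge z_i(t)$, and hence $\theta_i^+(t-d)\le\theta_i(t)$. By \eqref{eq:rate},
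\[
m'(t)\le\theta_i^+(t-d)-\theta_i(t)\le0 .
\]
So $m$ is nonincreasing on every interval on which it is positive. As $m(b)>0$, it follows that $m\ge m(b)$ on all of $(\lb^++d,b]$.

Now let $i$ be the exception in Lemma \ref{lem:fake}(c), or any buyer if there is none. For $j\ne i$,
\[
\lim_{t\downarrow\lb^++d}\hat G_j(t-d)\le F_j(\lb^+)\le G_j(\lb^++d),
\]
and the right side is positive because $\lb^++d>\lb$. So the limit of $D_i(t)$ as $t\downarrow\lb^++d$ is at most $0$. This contradicts $D_i\ge m(b)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
On $(\lb^+,\infty)$ define
\[
\Delta_0=\ln\frac{P^+}{P},\qquad
\Delta_i=\Delta_0+\ln\frac{G_i}{\hat G_i}=\ln\frac{P^+}{\hat G_i}-\ln G_{-i},\qquad
\mu=\max_{0\le k\le n}\Delta_k .
\]
These functions are locally Lipschitz and vanish for large $b$. By \eqref{eq:rate},
\begin{equation}\label{eq:delta}
\Delta_i'\ge\theta_i^+-\theta_i\qquad\text{almost everywhere, for }1\le i\le n .
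\end{equation}

We claim that $\mu\le0$. Otherwise the set where $\mu>0$ and $\mu'<0$ has positive measure. The derivative of $G_j$ vanishes almost everywhere on each level set of $G_j$, and $Q_j$ is countable. So we can choose $b$ in this set such that all the functions involved are differentiable at $b$, \eqref{eq:delta} holds at $b$, and $G_j(b)\notin Q_j$ whenever $h_j(b)>0$. Every $\Delta_k$ that attains the maximum at $b$ has $\Delta_k'(b)=\mu'(b)<0$.

First suppose that $\hat G_j(b)<G_j(b)$ for some $j$. Then $\Delta_j(b)>\Delta_0(b)$, so the maximum is attained by a buyer $i$ with $\hat G_i(b)<G_i(b)$. Lemma \ref{lem:compare} gives $z_i^+(b)\le z_i(b)$, that is, $\theta_i^+(b)\ge\theta_i(b)$. By \eqref{eq:delta}, $\Delta_i'(b)\ge0$, a contradiction.

Therefore $\hat G_j(b)\ge G_j(b)$ for all $j$, and $\Delta_0(b)=\mu(b)>0$. In particular $P(b)<1$, so $b\in(\lb,\ub)$. By Lemma \ref{lem:quantile}, at least two buyers have $h_j(b)>0$. If such a buyer had $\hat G_j(b)=G_j(b)$, then $\Delta_j$ would attain the maximum. Lemma \ref{lem:compare} would give $z_j^+(b)=z_j(b)$, and so $\Delta_j'(b)\ge0$, again a contradiction.

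Hence $\hat G_j(b)\ge G_j(b)$ for all buyers, with strict inequality for at least two. Then $\prod_{j\ne i}\hat G_j(b)>G_{-i}(b)$ for every $i$, contradicting Lemma \ref{lem:slide}. This proves the claim.

From $\Delta_0\le0$ we get $P^+\le P$ on $(\lb^+,\infty)$. The inequality extends to $\lb^+$ by right-continuity, and $P^+=0$ on $[r,\lb^+)$. Together with $F_i^+\le F_i$ and \eqref{eq:rev}, this gives $\REV^+\ge\REV$.

If $F_i^+=F_i$, then $\hat G_i=G_i^+$, and $\Delta_i\le0$ says that $G_{-i}^+\le G_{-i}$ on $(\lb^+,\infty)$. In the stronger market, almost every value $v$ of buyer $i$ earns at most
\[
\max\Big(0,\ \sup_{t>\lb^+}(v-t)G^+_{-i}(t)\Big).
\]
In the weaker market he can secure the same expression with $G_{-i}$ in place of $G_{-i}^+$, which is at least as large.
\end{proof}

\section{Missing proofs from section 6}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
There are $s<t$ with $F^+(s)F(t)>F(s)F^+(t)$. Then $F^+(s)>0$, so $s\ge0$. The ratio $\rho=F/F^+$ is right-continuous on $[s,\infty)$, and $\rho(t)>\rho(s)$. Replacing $t$ by the first point after $s$ at which $\rho$ is at least $\rho(t)$, we may assume that $\rho(b)<\rho(t)$ for all $b\in[s,t)$. In particular $F(t)>0$. Let
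\[
m=\max_{b\in[s,t]}(t-b)\frac{F(b)}{F(t)},\qquad
m^+=\max_{b\in[s,t]}(t-b)\frac{F^+(b)}{F^+(t)} .
\]
The maxima exist by upper semicontinuity, and $m^+>0$. If $m>0$, it is attained at some $b<t$, where $F(b)/F(t)<F^+(b)/F^+(t)$. In either case $m<m^+$.

Fix $\kappa\in(m,m^+)$. Choose $a\in[s,t)$ and a small $\epsilon>0$ such that
\[
m+\epsilon<\kappa,\qquad (t-a)F^+(a)>\kappa F^+(t+\epsilon).
\]
Set $r=s$. Buyer 2 has value $t+\epsilon$. Buyer 3 has value $0$ with probability $\epsilon/\kappa$, and value $t$ otherwise. Write
\[
\pi(b)=(t+\epsilon-b)F(b)F_3(b),\qquad \pi^+(b)=(t+\epsilon-b)F^+(b)F_3(b).
\]

For $b\in[s,t)$ we have $\pi(b)\le\frac\epsilon\kappa(m+\epsilon)F(t)<\epsilon F(t)=\pi(t)$. By Lemma \ref{lem:floor}(a) for buyer 2 with $c=t$, this rules out $\lb<t$.

Now suppose that $\lb^+\ge t$. Only buyer 2 has a lowest value of at least $t$. So Lemma \ref{lem:floor}(b) gives $\pi^+(\lb^+)\ge\pi^+(a)$. However,
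\[
\pi^+(a)\ge\tfrac\epsilon\kappa(t-a)F^+(a)>\epsilon F^+(t+\epsilon)\ge\pi^+(\lb^+).
\]
Hence $\lb^+<t\le\lb$, and $P^+>0=P$ on $(\lb^+,t)$.
\end{proof}

\section{Missing proofs from section 7}

\begin{proof}[Proof of Lemma \ref{lem:two}]
Let $F_i=F_j$. Exchanging the names of $i$ and $j$, in the strategies and in the tie-breaking rule, gives an equilibrium with the same value distributions and the same $P$. Apply Theorem \ref{thm:main} to the two equilibria in both directions. This gives $G_{-i}=G_{-j}$, and so $G_i=G_j$, on $[\lb,\infty)$.

Two facts follow. First, since no buyer is the only one with his distribution, Lemma \ref{lem:bottom} gives $G_i(\lb)=F_i(\lb)$ for all $i$, so $P(\lb)=M(\lb)$. Second, with $h=\sum_jh_j$ we have $h_i\le h/2$, so $\theta_i\ge h/2$.

Put $K=\sqrt P$. On $(\lb,\ub)$ we have $K'>0$, and we define the fake value
\[
\hat z(b)=b+\frac{K(b)}{K'(b)}=b+\frac2{h(b)} .
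\]
By the second fact, $\hat z\ge z_i$ for every $i$. So \eqref{eq:bracket} gives $K(b)\le\sqrt{M(\hat z(b))}$. In terms of $w(q)=\inf\{t\ge0:\sqrt{M(t)}\ge q\}$, this says that $\hat z(b)\ge w(K(b))$. Hence, almost everywhere on $(\lb,\ub)$,
\[
(bK)'=\hat zK'\ge w(K)K' .
\]
By the first fact, $w(q)\le\lb$ for $q\le K(\lb)$. Integrating, we find that $\beta(q)=\inf\{b\ge0:K(b)\ge q\}$ satisfies $q\beta(q)\ge\int_0^qw(s)\,ds$ for all $q\in(0,1]$. Since the price has distribution $K^2$,
\[
\REV=\int_0^12q\beta(q)\,dq\ge\int_0^12(1-s)w(s)\,ds=\int_0^\infty\big(1-\sqrt{M(t)}\big)^2dt .
\]
The last step holds because both sides equal the expected minimum of two independent draws from $\sqrt M$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:regular}]
Drop the subscript. Let $p=\Pr[\phi>t]$ and $J=\mathbf E[(\phi-t)^+]$, so that $R(p)=J+tp$. Let $q=1-F(t)$. The claim is trivial if $p=0$ or $q=1$, so assume neither holds.

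Since $v(p)=R(p)/p>t$, we have $p\le q<1$. The function $v(\cdot)$ is continuous on $(0,1)$ and is at most $t$ to the right of $q$, so $R(q)\le tq$. By concavity and $R(1)\ge0$,
\[
tq\ge R(q)\ge(J+tp)\frac{1-q}{1-p}.
\]
Rearranging gives $1-q\le(1-p)\,t/(t+J)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dup}]
We may assume that the optimal revenue in question is positive. Suppose that $y$ is a positive Lipschitz function on $[0,\infty)$ such that $y(t)=t$ for large $t$ and
\begin{equation}\label{eq:y}
\sqrt{M(t)}\le\frac{t\,y'(t)}{y(t)}\qquad\text{almost everywhere.}
\end{equation}
Then $1-\sqrt M\ge-t\,(\ln(y/t))'$. Fix $k>0$, and apply $x^2\ge2ax-a^2$ with $x=1-\sqrt{M(t)}$ and $a=\min(1,k/t)$. Note that $\int_0^\infty a^2\,dt=2k$. By Lemma \ref{lem:two} and integration by parts,
\begin{equation}\label{eq:cal}
\REV\ge-2\int_0^\infty\min(t,k)\Big(\ln\frac{y(t)}t\Big)'dt-2k=2\int_0^k\ln\frac{y(t)}{e\,t}\,dt .
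\end{equation}

In each part below, $\OPT$, $N$ and $J$ refer to the buyers of the benchmark market, where
\[
N(t)=\prod_i\Pr[\phi_i\le t],\qquad J(t)=\mathbf E\big[(\max_i\phi_i-t)^+\big].
\]
Let $J_i(t)=\mathbf E[(\phi_i-t)^+]$. Then $J\le\sum_iJ_i$, $J'=N-1$ almost everywhere, and $J(0)=\OPT$. In particular $t+J(t)\ge\OPT$.

(a) Here $\sqrt M$ is the product of the original distributions. By Lemma \ref{lem:regular},
\[
\sqrt M\le\frac{N}{\prod_i(1+J_i/t)}\le\frac{tN}{t+J}.
\]
So \eqref{eq:y} holds for $y=t+J\ge\OPT$. With $k=\OPT/e$, inequality \eqref{eq:cal} gives
\[
\REV\ge2\int_0^k\ln\frac kt\,dt=\frac2e\,\OPT .
\]

(b) For a group of $c\ge2$ identical buyers, Bernoulli's inequality gives $(1+J_i/t)^{c/2}\ge1+cJ_i/(2t)$. Multiplying over the groups and using Lemma \ref{lem:regular},
\[
\sqrt M\le\frac{\sqrt N}{1+J/(2t)}\le\frac{t\,(1+N)/2}{t+J/2}.
\]
So \eqref{eq:y} holds for $y=t+J/2\ge(t+\OPT)/2$. With $k=\OPT/(2e-1)$, inequality \eqref{eq:cal} gives
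\[
\REV\ge2\int_0^k\ln\frac{t+\OPT}{2e\,t}\,dt=2\ln\Big(\frac{2e}{2e-1}\Big)\OPT .\qedhere
\]
\end{proof}

\end{document}
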